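\documentclass[12pt]{article}

\usepackage{amsmath, amssymb, amsthm}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\fra}{\mathfrak{a}}
\newcommand{\frc}{\mathfrak{c}}
\newcommand{\frd}{\mathfrak{d}}
\newcommand{\frf}{\mathfrak{f}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frh}{\mathfrak{h}}
\newcommand{\frk}{\mathfrak{k}}
\newcommand{\frl}{\mathfrak{l}}
\newcommand{\frm}{\mathfrak{m}}
\newcommand{\frn}{\mathfrak{n}}
\newcommand{\frs}{\mathfrak{s}}
\newcommand{\frt}{\mathfrak{t}}
\newcommand{\fru}{\mathfrak{u}}
\newcommand{\frw}{\mathfrak{w}}
\newcommand{\frgl}{\mathfrak{gl}}
\newcommand{\frsl}{\mathfrak{sl}}
\newcommand{\frso}{\mathfrak{so}}
\newcommand{\frsp}{\mathfrak{sp}}
\newcommand{\frsu}{\mathfrak{su}}
\newcommand{\hol}{\mathfrak{hol}}
\newcommand{\GL}{GL}
\newcommand{\SL}{SL}
\newcommand{\Sp}{Sp}
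\newcommand{\SU}{SU}
\newcommand{\eps}{\varepsilon}
\newcommand{\ImH}{\mathrm{Im}\,\bbH}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\newtheorem{defn}{Definition}[section]
\newtheorem{prop}[defn]{Proposition}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{cor}[defn]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[defn]{Remark}

\numberwithin{equation}{section}

\title{Holonomy of the Obata connection\\ on compact homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Joyce constructed invariant hypercomplex structures on compact Lie groups and
on their coset spaces. We determine the holonomy group of the Obata connection
for all of these structures, and hence for every hypercomplex manifold with a
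transitive compact group of automorphisms. The answer is read off from a finite
directed graph. On $\SU(2m+1)$ the holonomy is always a parabolic subgroup of
$\GL(m(m+1),\bbH)$, and for a generic structure it is the whole group. We also
obtain compact simply connected manifolds with holonomy $\GL(n,\bbH)$ for every
$n\ge 2$, and compact manifolds with restricted holonomy equal to $\SL(n,\bbH)$
for every $n\ge 4$.
\end{abstract}

\tableofcontents

\section{Introduction}

A manifold of dimension $4n$ is hypercomplex if it carries complex structures
$I$, $J$, $K$ with $IJ=-JI=K$. By a theorem of Obata \cite{Ob}, there is exactly
one torsion-free connection for which all three are parallel. Its holonomy group
is a subgroup of $\GL(n,\bbH)$, and one would like to know which subgroups arise
from compact manifolds.

A large class of compact examples is homogeneous. Spindel, Sevrin, Troost and
Van Proeyen \cite{SSTV} found invariant hypercomplex structures on compact Lie
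groups, and Joyce \cite{J} gave a construction that also covers coset spaces.
Dimitrov and Tsanov \cite{DT1,DT2} showed that this construction yields every
hypercomplex manifold on which a compact Lie group acts transitively by
automorphisms (see also \cite{BGP}). We call such manifolds {\it homogeneous}.

Soldatenkov \cite{Sol} proved that the holonomy of $\SU(3)$ is $\GL(2,\bbH)$.
He showed that it is irreducible by an argument special to dimension eight,
and then applied the classification of irreducible holonomies \cite{MS}.
For some time the holonomy was expected to be $\GL(n,\bbH)$ for the other Joyce
structures on groups as well, apart from the Hopf surface (see \cite{SV}).
Brienza, Fowdar, Gentili and Vezzoni \cite{BFGV} disproved this. On Joyce's
groups of the form (torus)$\times$(simple group) other than $\SU(2m+1)$, they
showed that the holonomy is always a proper subgroup, and they computed its Lie
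algebra for $T^2\times\Sp(2)$. On $\SU(2m+1)$, $m\ge2$, they found infinitely
many structures with smaller holonomy. They also found a structure on $\SU(5)$
with holonomy $\GL(6,\bbH)$, and conjectured that there are many more examples
of this kind.

In this paper we compute the holonomy group of every homogeneous hypercomplex
manifold. Joyce's construction splits the tangent space into quaternionic
layers, and we make these layers the vertices of a directed graph. Each strongly
connected component of the graph contributes to the holonomy algebra a diagonal
block, whose semisimple part is $\frsl(r,\bbH)$, $\frsp(r)$ or zero. Each path
between different components contributes a full off-diagonal block. The precise
statement, which also describes the scalar part and the group of connected
components, is Theorem \ref{thm_main}. It has the following consequences.
\begin{enumerate}
\item
For any left-invariant hypercomplex structure on $\SU(2m+1)$, the holonomy group
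is the stabilizer in $\GL(m(m+1),\bbH)$ of those members of the standard chain
$\frsu(3)\subset\frsu(5)\subset\ldots\subset\frsu(2m-1)$ that are quaternionic
subspaces. Generically none of them is, and the holonomy is $\GL(m(m+1),\bbH)$.
This confirms the conjecture of \cite{BFGV}.
\item
A compact connected Lie group has a left-invariant hypercomplex structure with
holonomy $\GL(n,\bbH)$ if and only if it is locally isomorphic to a product of
groups $\SU(2r+1)$.
\item
For every $n\ge2$, the Stiefel manifold $\SU(n+1)/\SU(n-1)$ has holonomy
$\GL(n,\bbH)$. To our knowledge, compact examples were known only for $n=2$
and $n=6$.
\item
For every $n\ge4$, there is a compact hypercomplex manifold whose restricted
holonomy group is equal to $\SL(n,\bbH)$.
\end{enumerate}
Verbitsky \cite{V} raised the question of which restricted holonomy groups occur
on compact hypercomplex manifolds. There are many examples with restricted
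holonomy contained in $\SL(n,\bbH)$ \cite{BDV,BFGV}, but we know of no earlier
ones with equality and $n\ge2$. We do not decide whether the full holonomy group
of a compact manifold can equal $\SL(n,\bbH)$, $n\ge2$; for a homogeneous
manifold it cannot.

The proof does not use the classification of irreducible holonomies. We first
find the Lie algebra generated by the operators of covariant differentiation
and the projections onto the layers, and then locate the holonomy algebra in it
as an ideal. Comparing the holonomy algebra with the algebra generated by the
connection is a classical idea, due in the Riemannian case to Kostant \cite{Ko}.
To separate the blocks we use the Euler vector field of \cite{Sol}, in the
layer-by-layer form found in \cite{BFGV}.

Section~\ref{sec2} contains some linear algebra and the facts we need about
invariant connections. In Section~\ref{sec3} we describe Joyce's structures,
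attach a graph to each of them and write down the Obata connection. The main
theorem is proved in Section~\ref{sec4}, and its consequences in
Section~\ref{sec5}.

\section{Quaternionic spaces and invariant connections}\label{sec2}

\subsection{Quaternionic linear algebra}

Quaternionic vector spaces are left $\bbH$-modules, and we write $I$, $J$, $K$
for the imaginary units of $\bbH$. The symbols $\Hom$, $\End$, $\frgl$ and $\GL$
refer to $\bbH$-linear maps. Traces are taken over $\bbR$, and
$\frsl(E)\subset\frgl(E)$ is the subalgebra of trace-free maps. Hermitian forms
$\langle\cdot,\cdot\rangle$ are positive definite and $\bbH$-linear in the first
argument, and $\frsp(E)$ consists of the skew-Hermitian maps. A map defined on
one summand of a given direct sum is extended by zero to the other summands.

\begin{lem}\label{lem_lin}
Let $E$ and $E'$ be non-zero quaternionic Hermitian spaces.
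\begin{enumerate}
\item
A real subspace $N\subset\Hom(E,E')$ with $N\circ\frsp(E)\subset N$ is equal to
$\Hom(E,U)$ for some quaternionic subspace $U\subset E'$.
\item
The spaces $\Hom(E,E')$ and $\Hom(E',E)$ generate the Lie algebra
$\frsl(E\oplus E')$.
\end{enumerate}
\end{lem}
\begin{proof}
Sums of products of diagonal matrices from $\frsp(E)$ give all diagonal
matrices. Multiplying the other elements of $\frsp(E)$ by these, we see that
$\frsp(E)$ generates $\End(E)$ as a real associative algebra. So $N$ is a right
$\End(E)$-module, and we take for $U$ the sum of the images of its elements.
The second claim follows from the relations
$[p\mathsf e_{ab},q\mathsf e_{ba}]=pq\mathsf e_{aa}-qp\mathsf e_{bb}$ and
$[p\mathsf e_{ab},\mathsf e_{bc}]=p\mathsf e_{ac}$ between matrix units, where
$p,q\in\bbH$ and $a,b,c$ are distinct.
\end{proof}

The next lemma will decide whether a layer contributes $\frsp$ or $\frsl$.

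\begin{lem}\label{lem_T}
Let $E=\bbH e\oplus F$ be an orthogonal decomposition with $|e|=1$, and let
$T\in\frsp(F)$. For $x\in F$ define $D_x\in\frgl(E)$ by
$$
D_xe=-x,\qquad D_xy=\langle y,x+Tx\rangle e\quad(y\in F).
$$
The Lie algebra generated by $\frsp(\bbH e)$ and all $D_x$ is $\frsp(E)$ if
$T=0$, and $\frsl(E)$ if $T\ne0$.
\end{lem}
\begin{proof}
Call this algebra $\frh$. Its generators are trace-free, so
$\frh\subset\frsl(E)$. View $x\in F$ as the map $\bbH e\to F$ sending $e$ to
$x$; its adjoint is $x^*y=\langle y,x\rangle e$. With $A=1-T$ we have
$$
D_x=\begin{pmatrix}0&x^*A\\-x&0\end{pmatrix},\qquad
[D_x,D_y]=\begin{pmatrix}y^*Ax-x^*Ay&0\\0&(yx^*-xy^*)A\end{pmatrix}.
$$
The maps $yx^*-xy^*$ span $\frsp(F)$, and $\frh$ contains $\frsp(\bbH e)$.
Hence for every $S\in\frsp(F)$ it contains $\diag(c,SA)$, where
$c=-\frac14\tr(SA)\in\bbR$. For $T=0$ this gives $\frh=\frsp(E)$.

Let $T\neq0$ and take $S=-T$. Then $N=SA=T^2-T$ commutes with $A$, and
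$c=-\frac14\tr T^2>0$. We compute
$$
[\diag(c,N),D_x]-D_{(N-c)x}=
\begin{pmatrix}0&x^*(2c-N-N^*)A\\0&0\end{pmatrix}.
$$
The operator $2c-N-N^*=2(c-T^2)$ is positive definite, and $A$ is invertible.
Therefore $\frh\supset\Hom(F,\bbH e)$. Subtracting elements of this space from
the $D_x$, we get $\frh\supset\Hom(\bbH e,F)$. Now apply Lemma \ref{lem_lin}.
\end{proof}

\subsection{Invariant connections}

Let $G$ be a connected Lie group and $M=G/L$ a coset space with an invariant
hypercomplex structure. Let $V=\frg/\frl$ be the tangent space at the base
point, $\pi\colon\frg\to V$ the projection, and $\lambda\colon L\to\GL(V)$ the
isotropy representation. We denote by $\Hol\subset\GL(V)$ the holonomy group of
the Obata connection, by $\Hol^0$ the restricted holonomy group, and by $\hol$
their Lie algebra.

\begin{prop}\label{prop_wang}
There is a unique linear map $\frg\to\frgl(V)$, $X\mapsto\Lambda_X$, with
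\begin{equation}\label{eqn_torsion}
\Lambda_X\pi Y-\Lambda_Y\pi X=\pi[X,Y]\qquad(X,Y\in\frg).
\end{equation}
It has the following properties.
\begin{enumerate}
\item
Let $g(t)$ be a path in $G$ and $v(t)\in V$. The vector field $g(t)_*v(t)$ along
the path $g(t)L$ is parallel if and only if
$\dot v+\Lambda_{g^{-1}\dot g}\,v=0$.
\item
The algebra $\hol$ is the smallest subspace of $\frgl(V)$ that is stable under
all $\ad\Lambda_X$ and contains all the operators
$$
R(X,Y)=[\Lambda_X,\Lambda_Y]-\Lambda_{[X,Y]}.
$$
\end{enumerate}
\end{prop}
\begin{proof}
The Obata connection is $G$-invariant, because it is unique. Its connection
form, pulled back to $G$ along an orbit in the frame bundle, is left-invariant
and defines a linear map $\Lambda$ with property 1. The values of $\Lambda$ are
$\bbH$-linear, and (\ref{eqn_torsion}) says that the torsion vanishes.
Property 2 is the description of the holonomy algebra of an invariant connection
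due to Nomizu and Wang. For all this see \cite[Ch.~X, \S\S1 and 4]{KN}.

The difference of two solutions of (\ref{eqn_torsion}) vanishes on $\frl$ and
defines a symmetric map $D\colon V\times V\to V$ that is $\bbH$-linear in each
argument. Then $IJD(x,y)=D(Ix,Jy)=JID(x,y)$, so $D=0$.
\end{proof}

\section{Hypercomplex structures on homogeneous spaces}\label{sec3}

\subsection{The Joyce construction}

We begin with some facts due to Wolf \cite{W}. Let $\frh$ be a compact simple
Lie algebra, $\frd\simeq\frsu(2)$ the subalgebra attached to the highest root,
and $\frk$ its centralizer. There is an orthogonal decomposition
$\frh=\frd\oplus\frf\oplus\frk$, in which $\frf$ is a sum of copies of the
standard $\frd$-module $\bbC^2$ and $[\frf,\frf]\subset\frd\oplus\frk$.
The action of $\frk$ on $\frf$ is faithful, as its kernel is a proper ideal of
$\frh$. Equivalently, the $\frk$-components of the brackets $[X,Y]$ with
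$X,Y\in\frf$ span $\frk$. The centralizers are the following.

\begin{center}
\begin{tabular}{|c|c||c|c|}
\hline
$\frh$ & $\frk$ & $\frh$ & $\frk$\\
\hline
$\frsu(r)$, $r\ge3$ & $\fru(1)\oplus\frsu(r-2)$ & $F_4$ & $\frsp(3)$\\
$\frsp(r)$, $r\ge1$ & $\frsp(r-1)$ & $E_6$ & $\frsu(6)$\\
$\frso(r)$, $r\ge7$ & $\frsu(2)\oplus\frso(r-4)$ & $E_7$ & $\frso(12)$\\
$G_2$ & $\frsu(2)$ & $E_8$ & $E_7$\\
\hline
\end{tabular}
\end{center}

From now on $G$ is compact and connected. Put $\frc_0=\frg$. Given
$\frc_{i-1}$, choose a simple ideal $\frg_i$ of it, decompose this ideal as
$\frg_i=\frd_i\oplus\frf_i\oplus\frk_i$, and let $\frc_i$ be the centralizer of
$\frd_i$ in $\frc_{i-1}$. Thus $\frc_i$ is the sum of $\frk_i$ and the ideal of
$\frc_{i-1}$ complementary to $\frg_i$. Stop after any number $m\ge0$ of steps.
With $\frm_i=\frd_i\oplus\frf_i$ and $\frc=\frc_m$ we get
$$
\frg=\frm_1\oplus\ldots\oplus\frm_m\oplus\frc,\qquad
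\frc_i=\frm_{i+1}\oplus\ldots\oplus\frm_m\oplus\frc .
$$
These sums are orthogonal for any invariant inner product on $\frg$.
If $\frg_i\simeq\frsu(r)$ with $r\ge3$, let $z_i$ span the center of $\frk_i$;
otherwise put $z_i=0$. The center of $\frc$ is the direct sum of the center of
$\frg$ and the spaces $\bbR z_i$.

Let $L\subset G$ be a closed subgroup with
$[\frc,\frc]\subset\frl\subset\frc$. Suppose we are given a decomposition
$$
\frc/\frl=V_0\oplus\bbR e_1\oplus\ldots\oplus\bbR e_m,
$$
where the $e_i$ are non-zero and $V_0$ has the structure of a quaternionic
vector space, possibly zero. Choose Lie algebra isomorphisms $\ImH\to\frd_i$,
and write them as $u\mapsto ue_i$. This identifies $\bbR e_i\oplus\frd_i$ with a
quaternionic line $\bbH e_i$. Make $\frf_i$ a quaternionic space by the rule
$$
uY=[ue_i,Y]\qquad(u\in\ImH,\ Y\in\frf_i).
$$
Identifying $\frm_i$ with its image in $V=\frg/\frl$, we obtain a quaternionic
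structure on
$$
V=V_0\oplus V_1\oplus\ldots\oplus V_m,\qquad
V_i=\bbH e_i\oplus\frf_i\quad(i\ge1).
$$
We require $L$ to preserve it, which is automatic when $L$ is connected.
The resulting invariant structure on $M=G/L$ is hypercomplex \cite{J}, and we
call it a {\it Joyce structure}. Left-invariant structures on $G$ correspond to
$L=\{1\}$; in that case $\frc$ is abelian.

\begin{thm}[\cite{DT1} for $L=\{1\}$, \cite{DT2} in general]\label{thm_DT}
If a compact connected Lie group $G$ acts effectively on $G/L$ and preserves a
hypercomplex structure, then this structure is a Joyce structure.
\end{thm}

This formulation can be found in \cite[\S2.3]{BM}. The theorem is needed only
to know that no homogeneous manifold is left out; the computation of the
holonomy of Joyce structures does not depend on it.

\subsection{The graph of a Joyce structure}

Let $P_i$ be the projection of $V$ onto $V_i$, and put $n_i=\dim_\bbH V_i$.
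For $X\in\frg$ let $\eps_i(X)\in\bbR$ be the coefficient of $e_i$ in $\pi X$.
The forms $\eps_i$ vanish on $\frl$ and on all $\frm_j$. The parameters that
will matter are the numbers
$$
a_{jk}=\eps_k(z_j),\qquad 1\le j,k\le m.
$$

\begin{defn}
The graph $\Gamma$ of a Joyce structure has vertices $1,\ldots,m$, and has an
arrow $i\to k$ whenever $P_k\pi(\frk_i)\ne0$. Loops are allowed.
\end{defn}

By construction, $\frk_i$ is the sum of the spaces $\frm_k$ with
$\frg_k\subset\frk_i$, the spaces $\bbR z_j$ with $\frg_j\subset\frg_i$, and
some simple ideals of $\frc$, which lie in $\frl$. Hence
\begin{equation}\label{eqn_arrow}
i\to k\quad\Longleftrightarrow\quad\frg_k\subset\frk_i,\ \mbox{ or }\
a_{jk}\ne0\mbox{ for some $j$ with }\frg_j\subset\frg_i .
\end{equation}

We say that $k$ is {\it reachable} from $i$, and write $i\rightsquigarrow k$,
if $k=i$ or there is an oriented path from $i$ to $k$. A {\it component} of
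$\Gamma$ is a class of mutually reachable vertices. It is {\it cyclic} if it
contains an arrow. Otherwise it is a single vertex without a loop, and we call
it {\it acyclic}. For a component $C$ put
$$
V_C=\bigoplus_{i\in C}V_i,\qquad P_C=\sum_{i\in C}P_i,\qquad
n_C=\sum_{i\in C}n_i .
$$
If an arrow starts at $i$, then $\frk_i\ne0$ and so $\frf_i\neq0$. Thus
$n_i\ge2$ for every vertex of a cyclic component.

We call a vertex $i$ {\it flat} if $\frg_i$ is an ideal of $\frg$ isomorphic to
$\frsp(r)$ for some $r\ge1$. In this case $z_j=0$ whenever
$\frg_j\subset\frg_i$. By (\ref{eqn_arrow}), a path of positive length from $i$
then ends at a vertex $k$ with $\frg_k\subset\frk_i$. So a flat vertex forms an
acyclic component, which we also call flat.

\subsection{A formula for the Obata connection}

Let $B_i$ be the invariant inner product on $\frg_i$ normalized by
$B_i(ue_i,ue_i)=\frac12|u|^2$ for $u\in\ImH$. Put $Q=\{1,I,J,K\}$. We give $V_i$
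the Hermitian form for which $e_i$ is a unit vector orthogonal to $\frf_i$, and
$$
\langle X,Y\rangle=\sum_{u\in Q}B_i(X,uY)\,u\qquad(X,Y\in\frf_i).
$$
Let $\kappa_i(X,Y)$ be the $\frk_i$-component of $[X,Y]$. Since
$B_i([X,Y],ue_i)=B_i(Y,uX)$ for imaginary $u$, we have
\begin{equation}\label{eqn_bracket}
[X,Y]=\big(\langle Y,X\rangle-\langle X,Y\rangle\big)e_i+\kappa_i(X,Y)
\qquad(X,Y\in\frf_i).
\end{equation}
The automorphisms $\exp(\ad\frd_i)$ fix $\frk_i$ pointwise and act on $\frf_i$
as the unit quaternions. Therefore
\begin{equation}\label{eqn_kappa}
\kappa_i(vX,vY)=\kappa_i(X,Y)\qquad(v\in\bbH,\ |v|=1).
\end{equation}

The connection is built from three families of operators.
\begin{itemize}
\item
For $X\in\frm_i$, define $S_X\in\frsp(V_i)$ by $S_Xe_i=-X$ and
$S_XY=\langle Y,X\rangle e_i$ for $Y\in\frf_i$.
\item
For $X\in\frc_i$, let $\rho_i(X)$ be $\ad X$ on $\frf_i$ and zero on $\bbH e_i$.
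It lies in $\frsp(V_i)$, because $\ad X$ preserves $B_i$ and commutes with
$\ad\frd_i$.
\item
For $X\in\frf_i$, define $\Phi_X\colon\frf_i\to V$ by
$$
\Phi_XY=\frac12\sum_{u\in Q}u\,\pi\kappa_i(uX,Y).
$$
For $X\in\frd_i$ put $\Phi_X=0$, and extend linearly to $X\in\frm_i$.
\end{itemize}
It follows from (\ref{eqn_kappa}) that $\Phi_X$ is $\bbH$-linear. It also
follows that $\kappa_i(uX,Y)$ is symmetric in $X$ and $Y$ for $u=I,J,K$, whence
\begin{equation}\label{eqn_Phi}
\Phi_XY-\Phi_YX=\pi\kappa_i(X,Y)\qquad(X,Y\in\frf_i).
\end{equation}

\begin{prop}\label{prop_formula}
The Obata connection of a Joyce structure is given by
\begin{align}
\Lambda_X&=S_X+\Phi_X+\sum_{h<i}\rho_h(X)&&(X\in\frm_i),\label{eqn_Lm}\\
\Lambda_X&=-\sum_{h=1}^m\eps_h(X)P_h+\sum_{h=1}^m\rho_h(X)&&(X\in\frc).
\label{eqn_Lc}
\end{align}
\end{prop}
\begin{proof}
These operators are $\bbH$-linear, so it suffices to check (\ref{eqn_torsion}).

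If $X,Y\in\frc$, then $\Lambda_X\pi Y=-\sum_h\eps_h(X)\eps_h(Y)e_h$ is symmetric
in $X$ and $Y$, and $[X,Y]\in\frl$.

If $X\in\frc$ and $Y\in\frm_i$, then $\Lambda_XY=-\eps_i(X)Y+[X,Y]$ and
$\Lambda_Y\pi X=-\eps_i(X)Y$.

If $X\in\frm_j$ and $Y\in\frm_i$ with $i<j$, then
$\Lambda_XY=\rho_i(X)Y=[X,Y]$ and $\Lambda_YX=0$.

Finally let $X,Y\in\frm_i$. For $X=ue_i$ and $Y=ve_i$ we have
$\Lambda_XY=-vue_i$, so $\Lambda_XY-\Lambda_YX=(uv-vu)e_i=[X,Y]$. For $X=ue_i$
and $Y\in\frf_i$ we have $\Lambda_XY=0$ and $\Lambda_YX=-uY=-[X,Y]$. For
$X,Y\in\frf_i$ the identity follows from (\ref{eqn_bracket}) and
(\ref{eqn_Phi}).
\end{proof}

\begin{lem}\label{lem_loop}
For each $i\ge1$ there is $T_i\in\frsp(\frf_i)$ such that
$$
P_i\Phi_XY=\langle Y,T_iX\rangle e_i\qquad(X,Y\in\frf_i).
$$
It is non-zero if and only if $\Gamma$ has a loop at $i$.
\end{lem}
\begin{proof}
For $Z\in\frk_i\subset\frc_i$ we have $P_i\pi Z=\eps_i(Z)e_i$. Define
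$w\in\frk_i$ by the condition $\eps_i(Z)=2B_i(w,Z)$ for all $Z\in\frk_i$. Then
$w\neq0$ exactly when there is a loop at $i$. Let $T_i$ be the restriction of
$\ad w$ to $\frf_i$; it is non-zero if and only if $w$ is, by faithfulness.
For $u\in Q$,
$$
\tfrac12\eps_i\big(\kappa_i(uX,Y)\big)=B_i(w,[uX,Y])=B_i(Y,uT_iX).
$$
Multiply by $ue_i$ and sum over $u$.
\end{proof}

\section{Holonomy of Joyce structures}\label{sec4}

\subsection{The Euler vector fields}

Proposition \ref{prop_formula} gives $\Lambda_Xe_i=-P_i\pi X$. In other words,
the invariant vector field defined by $-e_i$ (on $G/L^0$, if $L$ is
disconnected) has covariant derivative $P_i$. For groups this was shown in
\cite{BFGV}; on $\SU(3)$ it is the Euler vector field of \cite{Sol}. We use
these fields in the following way.

\begin{lem}\label{lem_euler}
A subspace of $\frgl(V)$ that is stable under all $\ad\Lambda_X$ is also stable
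under $\ad P_1,\ldots,\ad P_m$.
\end{lem}
\begin{proof}
Take $X\in\frc$ with $\pi X=e_i$. By (\ref{eqn_Lc}), $\Lambda_X=-P_i+Z$, where
$Z=\sum_h\rho_h(X)$ is skew-Hermitian and commutes with $P_i$. The operators
$\ad P_i$ and $\ad Z$ commute and are semisimple; the first has real eigenvalues
and the second imaginary ones. Choose a real polynomial $p$ with
$p(\zeta)=-\mathrm{Re}\,\zeta$ on the spectrum of $\ad\Lambda_X$. Then
$\ad P_i=p(\ad\Lambda_X)$.
\end{proof}

\subsection{The algebra generated by the connection}

For a component $C$ of $\Gamma$, let $U_C\subset V_0$ be the $\bbH$-span of the
vectors $P_0\pi z_j$, where $j$ runs over the vertices reachable from $C$,
including those of $C$. It is also the $\bbH$-span of the corresponding spaces
$P_0\pi(\frk_j)$. Put
$$
W_C=U_C\oplus\bigoplus_{k\notin C,\ C\rightsquigarrow k}V_k,\qquad
\frs_C=\begin{cases}
\frsl(V_C)&\mbox{if $C$ is cyclic,}\\
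\frsp(V_C)&\mbox{if $C$ is acyclic.}
\end{cases}
$$
Define the following subspaces of $\frgl(V)$:
$$
\frt=\bigoplus_C\bbR P_C,\qquad
\frs=\bigoplus_C\frs_C,\qquad
\frw=\bigoplus_C\Hom(V_C,W_C),\qquad
\frn=\frt\oplus\frs\oplus\frw .
$$
If $V_D\subset W_C$, then $W_D\subset W_C$, and reachability is a partial order
on the components. Hence $\frn$ is a Lie algebra and $\frw$ is a nilpotent ideal
in it. The quotient $\frn/\frw\simeq\frt\oplus\frs$ is reductive, with center
$\frt$ and simple ideals $\frs_C$. Finally, define $\tau\colon\frg\to\frt$ by
\begin{equation}\label{eqn_tau}
\tau(X)=-\sum_C\frac1{n_C}\Big(\sum_{k\in C}n_k\eps_k(X)\Big)P_C .
\end{equation}

\begin{prop}\label{prop_n}
The operators $\Lambda_X$, $X\in\frg$, and $P_1,\ldots,P_m$ generate the Lie
algebra $\frn$. The $\frt$-component of $\Lambda_X$ is $\tau(X)$.
\end{prop}
\begin{proof}
For $i\in C$ we have $\frsp(V_i)\subset\frs_C$, and $P_i-(n_i/n_C)P_C$ lies in
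$\frs_C$. Let $X\in\frf_i$. The block $P_0\Phi_X$ takes values in $U_C$. For
$k\ge1$ the block $P_k\Phi_X$ is trace-free, and it vanishes unless $i\to k$.
If $i\to k$, then either $V_k\subset W_C$, or $k\in C$ and $C$ is cyclic. Hence
$\Phi_X\in\frs\oplus\frw$. By Proposition \ref{prop_formula}, $\Lambda_X$ lies
in $\frn$ and has $\frt$-component $\tau(X)$.

Let $\frn'\subset\frn$ be the algebra generated by the $\Lambda_X$ and the
$P_i$, $i\ge1$. It is the sum of its intersections with the common eigenspaces
of the $\ad P_i$. So, together with any $A$, it contains the diagonal part
$\sum_iP_iAP_i$ and each block $P_kAP_i$ with $k\ne i$, $k\ge0$, $i\ge1$.

We show by induction on $i$ that $\frn'\supset\frsp(V_i)$, and that
$\frn'\supset\frsl(V_i)$ if there is a loop at $i$. For $X\in\frm_i$, the
diagonal part of $\Lambda_X$ is $S_X+P_i\Phi_X+\sum_{h<i}\rho_h(X)$, and the
last sum lies in $\frn'$ by the induction hypothesis. Thus
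$S_X+P_i\Phi_X\in\frn'$. For $X\in\frd_i$ these operators fill
$\frsp(\bbH e_i)$. For $X\in\frf_i$ they are, by Lemma \ref{lem_loop}, the
operators $D_X$ of Lemma \ref{lem_T} with $T=T_i$. These two lemmas complete the
induction step.

Now let $i\ge1$, $k\ge0$ and $k\neq i$. The space $\frn'\cap\Hom(V_i,V_k)$ is
stable under brackets with $\frsp(V_i)$. By Lemma \ref{lem_lin} it equals
$\Hom(V_i,U)$ for a quaternionic subspace $U\subset V_k$. It contains
$P_k\Phi_X$ for all $X\in\frf_i$. Since the values of $\kappa_i$ span $\frk_i$,
formula (\ref{eqn_Phi}) gives $U\supset P_k\pi(\frk_i)$. If $k\ge1$, then $U$ is
also invariant under $\frsp(V_k)$, so $U=V_k$ whenever $i\to k$.

For distinct $i,j,k$ and a quaternionic subspace $U\subset V_k$, the commutators
of $\Hom(V_j,U)$ with $\Hom(V_i,V_j)$ span $\Hom(V_i,U)$. Applying this along
paths without repeated vertices, we find that $\frn'$ contains $\Hom(V_i,V_k)$
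for all $k\ne i$ with $i\rightsquigarrow k$, and $\Hom(V_i,U_C)$ for $i\in C$.
In particular $\frn'\supset\frw$. By the second part of Lemma \ref{lem_lin},
$\frn'\supset\frsl(V_C)$ for each component with more than one vertex.
Components with one vertex were treated in the induction, and
$\frt\subset\frn'$ by definition. Thus $\frn'=\frn$.
\end{proof}

\subsection{Computation of the holonomy}

\begin{prop}\label{prop_ideal}
The algebra $\hol$ is the ideal of $\frn$ generated by the operators $R(X,Y)$.
It contains $\frw$, and it contains $\frs_C$ for every cyclic component $C$.
\end{prop}
\begin{proof}
Put $\fra=\Lambda(\frg)+\hol$. By Proposition \ref{prop_wang}, both $\hol$ and
$\fra$ are contained in $\frn$ and are stable under all $\ad\Lambda_X$. By Lemma
\ref{lem_euler} and Proposition \ref{prop_n}, they are ideals of $\frn$. This
and the minimality of $\hol$ prove the first claim.

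The quotient $\frn/\fra$ is generated by the commuting elements $P_i$, so it is
abelian. The algebra $\frs\oplus\frw$ is perfect, because $\frs$ is semisimple
and $[\frs,\frw]=\frw$. Therefore $\frs\oplus\frw\subset\fra$.

Since $R(X,Y)\in\hol$, the map $\Lambda$ induces a surjective homomorphism
$\frg\to\fra/\hol$. So $\fra/\hol$ is a compact Lie algebra. The image of
$\frs\oplus\frw$ in it is compact and perfect, hence compact and semisimple.
It follows that the nilpotent ideal $\frw$ maps to zero. For cyclic $C$ the
algebra $\frs_C=\frsl(n_C,\bbH)$ is simple and non-compact, as $n_C\ge2$, so it
maps to zero too.
\end{proof}

It remains to treat the acyclic components. If $\{i\}$ is one of them, let
$\sigma_i(X)$ be the $\frsp(V_i)$-component of $\Lambda_X\in\frn$. Here $T_i=0$,
so Proposition \ref{prop_formula} gives
$$
\sigma_i(X)=\begin{cases}
0&\mbox{for }X\in\frm_h,\ h<i,\\
S_X&\mbox{for }X\in\frm_i,\\
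\rho_i(X)&\mbox{for }X\in\frc_i.
\end{cases}
$$

\begin{lem}\label{lem_flat}
The map $\sigma_i\colon\frg\to\frsp(V_i)$ is a Lie algebra homomorphism if and
only if the vertex $i$ is flat.
\end{lem}
\begin{proof}
Fix an invariant inner product on $\frg$. The orthogonal complement
$\frg_i^\perp$ is the sum of $\frm_1,\ldots,\frm_{i-1}$ and the ideal of
$\frc_{i-1}$ complementary to $\frg_i$. So $\sigma_i$ vanishes on
$\frg_i^\perp$.

Suppose that $\sigma_i$ is a homomorphism. It is surjective, since the operators
$S_X$ generate $\frsp(V_i)$ by Lemma \ref{lem_T}. As $\frg_i$ is simple,
$\sigma_i$ maps it isomorphically onto $\frsp(V_i)$, and the kernel is
$\frg_i^\perp$. Then $\frg_i^\perp$ is an ideal of $\frg$, and so is $\frg_i$.
Thus $i$ is flat.

Conversely, let $i$ be flat. Then $\frg_i^\perp$ is an ideal, and it suffices to
consider the restriction of $\sigma_i$ to $\frg_i$. Write $\frg_i=\frsp(E)$,
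where $E=\bbH e\oplus F$, $|e|=1$, $\frd_i=\frsp(\bbH e)$ and
$\frk_i=\frsp(F)$. For $x\in(\ImH)e\oplus F$ define $s_x\in\frsp(E)$ by
$s_xe=-x$ and $s_xy=\langle y,x\rangle e$ for $y\in F$. The map
$u\mapsto s_{ue}$ is an isomorphism $\ImH\to\frd_i$. All automorphisms of $\ImH$
are inner, so after multiplying $e$ by a unit quaternion we may assume that
$s_{ue}=ue_i$. For $x,y\in F$ and $Z\in\frsp(F)$ one has
$$
[s_{ue},s_y]=s_{uy},\qquad [Z,s_y]=s_{Zy},\qquad
[s_x,s_y]\equiv\big(\langle y,x\rangle-\langle x,y\rangle\big)e_i
\pmod{\frk_i}.
$$
The first relation shows that the map $E\to V_i$ given by $e\mapsto e_i$ and
$x\mapsto s_x$ is $\bbH$-linear. Comparing the third with (\ref{eqn_bracket}),
we see that it is an isometry, since a Hermitian form is determined by its
imaginary part. Under this isometry $S_{s_x}$ corresponds to $s_x$, and by the
second relation $\rho_i(Z)$ corresponds to $Z$. So $\sigma_i|_{\frg_i}$ becomes
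the identity map of $\frsp(E)$.
\end{proof}

To describe the full holonomy group, let $\widetilde G$ be the universal cover
of $G$ and $\widetilde L\subset\widetilde G$ the preimage of $L$. Write $X_0$
for the component of $X\in\frg$ in the center of $\frg$, and put
$$
\mu(X)=\tau(X_0)+\sum_{i\ \mathrm{flat}}\sigma_i(X).
$$
By Lemma \ref{lem_flat} this is a homomorphism $\frg\to\frt\oplus\frs$. We use
the same letter for the corresponding representation
$\mu\colon\widetilde G\to\GL(V)$. We can now prove the main result.

\begin{thm}\label{thm_main}
For any Joyce structure on $G/L$, the holonomy algebra of the Obata connection is
\begin{equation}\label{eqn_main}
\hol=\frt_0\ \oplus\bigoplus_{C\ \mathrm{cyclic}}\frsl(V_C)\ \oplus
\bigoplus_{\substack{C\ \mathrm{acyclic,}\\ \mathrm{not\ flat}}}\frsp(V_C)
\ \oplus\ \bigoplus_C\Hom(V_C,W_C),
\end{equation}
where $C$ runs over the components of $\Gamma$, and $\frt_0$ is the real span of
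$\tau(z_1),\ldots,\tau(z_m)$. The holonomy group is
$$
\Hol=\{\lambda(l)\mu(l)^{-1}: l\in\widetilde L\}\cdot\Hol^0 .
$$
\end{thm}
\begin{proof}
By Proposition \ref{prop_ideal}, $\hol$ contains $\frw$, and $\hol/\frw$ is the
ideal of the reductive algebra $\frt\oplus\frs$ generated by the images of the
$R(X,Y)$. Such an ideal is the sum of the span of the $\frt$-components of the
generators and of those $\frs_C$ in which some generator has a non-zero
component.

The $\frt$-component of $R(X,Y)$ is $-\tau([X,Y])$. The algebra $[\frg,\frg]$ is
spanned by the $\frm_i$, the $z_i$ and $[\frc,\frc]$, so
$\tau([\frg,\frg])=\frt_0$. Every cyclic component contributes, by Proposition
\ref{prop_ideal}. For an acyclic component $\{i\}$, the $\frsp(V_i)$-component
of $R(X,Y)$ is $[\sigma_i(X),\sigma_i(Y)]-\sigma_i([X,Y])$. By Lemma
\ref{lem_flat} it vanishes identically if and only if $i$ is flat. This proves
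(\ref{eqn_main}).

Formula (\ref{eqn_main}) shows that $\Lambda_X-\mu(X)\in\hol$ for all
$X\in\frg$. A loop at the base point of $M$ lifts to a path $g(t)$,
$0\le t\le1$, in $\widetilde G$ from $1$ to some $l\in\widetilde L$, and every
$l\in\widetilde L$ arises in this way. Put $\xi=g^{-1}\dot g$, and define
$\alpha(t)\in\GL(V)$ by $\alpha^{-1}\dot\alpha=\Lambda_\xi$, $\alpha(0)=1$.
By Proposition \ref{prop_wang}, parallel transport around the loop is
$\lambda(l)\alpha(1)^{-1}$. The operators $\beta(t)=\mu(g(t))$ normalize $\hol$,
because $\mu(\frg)\subset\frn$. Hence $\gamma=\alpha\beta^{-1}$ satisfies
$$
\gamma^{-1}\dot\gamma=\beta\big(\Lambda_\xi-\mu(\xi)\big)\beta^{-1}\in\hol,
$$
and $\gamma(1)\in\Hol^0$. The parallel transport equals
$\lambda(l)\mu(l)^{-1}\gamma(1)^{-1}$, and the second claim follows.
\end{proof}

\begin{rem}
If no $\frg_i$ is isomorphic to $\frsu(r)$ with $r\ge3$, then all $z_i$ vanish
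and
$$
\hol=\bigoplus_{i\ \mathrm{not\ flat}}\frsp(V_i)\ \oplus
\bigoplus_{\frg_k\subset\frk_i}\Hom(V_i,V_k).
$$
For $T^2\times G_2$ this is $(\frsp(3)\oplus\frsp(1))\ltimes\Hom(\bbH^3,\bbH)$.
For $T^2\times\Sp(2)$ the first vertex is flat, and we get
$\frsp(1)\ltimes\Hom(\bbH^2,\bbH)$. Its dimension is $11$, in agreement with the
computation in \cite{BFGV}.
\end{rem}

\section{Applications}\label{sec5}

Throughout this section $n=\dim_\bbH V\ge1$. Since $\Hol/\Hol^0$ is countable
and $\GL(n,\bbH)$ is connected, $\Hol=\GL(n,\bbH)$ if and only if
$\hol=\frgl(V)$.

\begin{cor}\label{cor_irred}
The group $\Hol^0$ acts irreducibly on $V$ if and only if $V_0=0$ and $\Gamma$
consists of a single component, which is not flat. In that case $\Hol^0$ is
\begin{enumerate}
\item $\Sp(n)$, if the component is acyclic;
\item $\SL(n,\bbH)$, if it is cyclic and $\sum_kn_ka_{jk}=0$ for all $j$;
\item $\GL(n,\bbH)$ otherwise.
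\end{enumerate}
\end{cor}
\begin{proof}
The algebra $\hol$ annihilates $V_0$. If $V_0=0$, it preserves $V_C$ for any
component $C$ that no arrow leaves, and such a component exists. So
irreducibility forces $V_0=0$ and a single component. The rest is read off from
(\ref{eqn_main}) and (\ref{eqn_tau}); note that $a_{11}=0$ when $\Gamma$ is one
vertex without a loop.
\end{proof}

\subsection{Simply connected manifolds}

\begin{cor}\label{cor_sc}
If $M=G/L$ is simply connected, then $V_0=0$, the matrix $(a_{jk})$ is
invertible, and
$$
\Hol=\Big\{A\in\GL(V):\ AV_i\subset\bigoplus_{i\rightsquigarrow k}V_k
\ \mbox{ for all }i\Big\}.
$$
\end{cor}
\begin{proof}
A non-zero linear form on $\frg$ vanishing on $[\frg,\frg]+\frl$ would define a
closed $1$-form on $M$ without zeros, which is impossible. So
$\frg=[\frg,\frg]+\frl$, and the $m$ vectors $\pi z_j$ span $\frc/\frl$. Thus
$V_0=0$ and $(a_{jk})$ is invertible. In particular $\frt_0=\frt$. A non-zero
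term of $\det(a_{jk})$ gives a permutation $s$ with $j\to s(j)$ for all $j$, so
every component is cyclic. Now (\ref{eqn_main}) reads
$\hol=\bigoplus_{i\rightsquigarrow k}\Hom(V_i,V_k)$. This is the Lie algebra of
the group in the statement. That group is connected, being a product of groups
$\GL(V_C)$ extended by a unipotent group, and $\Hol$ is connected because $M$ is
simply connected.
\end{proof}

Consider $M=\SU(N)/\SU(N-2m)$ with $m\ge1$ and $N\ge2m+1$. Here
$\frg_i=\frsu(N-2i+2)$, $n_i=N-2i+1$ and $n=m(N-m)$. The vectors $\pi z_j$ form
a basis of $\frc/\frl$, so every invertible real matrix $(a_{jk})$ defines a
Joyce structure. When $N=2m+1$, these structures include, up to conjugation,
all left-invariant hypercomplex structures on $\SU(2m+1)$. Call
$p\in\{1,\ldots,m-1\}$ a {\it cut} if
$$
a_{jk}=0\quad\mbox{for all }k\le p<j .
$$
This means that $\pi z_{p+1},\ldots,\pi z_m$ and $e_{p+1},\ldots,e_m$ have the
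same span. Equivalently, $\frsu(N-2p)/\frl$ is a quaternionic subspace of $V$;
it is then equal to $V_{p+1}\oplus\ldots\oplus V_m$.

\begin{cor}\label{cor_su}
The holonomy group of $\SU(N)/\SU(N-2m)$ is the stabilizer in $\GL(n,\bbH)$ of
the flag formed by the subspaces $\frsu(N-2p)/\frl$, where $p$ runs over the
cuts. Each of the $2^{m-1}$ subsets of $\{1,\ldots,m-1\}$ occurs as the set of
cuts. The holonomy is $\GL(n,\bbH)$ exactly when there are no cuts, and this
holds for an open dense set of matrices $(a_{jk})$.
\end{cor}
\begin{proof}
By (\ref{eqn_arrow}), $i\to k$ whenever $i<k$. If $p$ is a cut, no arrow goes
from a vertex $>p$ to a vertex $\le p$. If $p$ is not a cut, then
(\ref{eqn_arrow}) gives an arrow $p+1\to k$ with $k\le p$, so
$p+1\rightsquigarrow p$. Hence $i\rightsquigarrow k$ if and only if there is no
cut $p$ with $k\le p<i$, and Corollary \ref{cor_sc} applies. To obtain a
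prescribed set of cuts, take a block diagonal matrix whose blocks are invertible
and have no zero entries. The last claim follows from the definition of a cut.
\end{proof}

For $N=3$ and $m=1$ this is the theorem of \cite{Sol}. Taking $m=1$ and any
$N\ge3$ gives the following.

\begin{cor}
For every $n\ge2$, the compact simply connected manifold $\SU(n+1)/\SU(n-1)$ has
a hypercomplex structure with holonomy $\GL(n,\bbH)$.
\end{cor}

The range of $n$ cannot be enlarged. By Boyer's classification \cite{Bo}, a
compact hypercomplex $4$-manifold is locally hyperk\"ahler, so its restricted
holonomy lies in $\Sp(1)$.

\subsection{Lie groups with holonomy $\GL(n,\bbH)$}

\begin{cor}
A compact connected Lie group $G$ of dimension $4n$ has a left-invariant
hypercomplex structure with holonomy $\GL(n,\bbH)$ if and only if $\frg$ is a
direct sum of algebras $\frsu(2r+1)$.
\end{cor}
\begin{proof}
Suppose the holonomy is $\GL(n,\bbH)$. By Theorem \ref{thm_DT} and Corollary
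\ref{cor_irred}, $V_0=0$ and $\Gamma$ is one cyclic component. Then $n_i\ge2$
for all $i$, so no $\frg_i$ is isomorphic to $\frsu(2)$. Since $\frl=0$, the
decomposition of Section~\ref{sec3} is continued until $\frc$ is abelian. As
observed in \cite{BFGV}, and as the table shows, this process meets $\frsu(2)$
in every simple algebra except $\frsu(2r+1)$. So all simple ideals of $\frg$
have the form $\frsu(2r+1)$, and all $z_i$ are non-zero. Since $\dim\frc=m$, the
$z_i$ span $\frc$, and the center of $\frg$ is zero.

Conversely, for such $\frg$ the $z_i$ form a basis of $\frc$, and any invertible
matrix $(a_{jk})$ defines a Joyce structure. If it has no zero entries, then
$\Gamma$ is one cyclic component. Invertibility excludes the second case of
Corollary \ref{cor_irred}, so we are in the third.
\end{proof}

\subsection{Restricted holonomy $\SL(n,\bbH)$}

\begin{cor}
Let $n\ge2$. A homogeneous hypercomplex manifold with $\Hol^0=\SL(n,\bbH)$
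exists if and only if $n\ge4$.
\end{cor}
\begin{proof}
Suppose $\Hol^0=\SL(n,\bbH)$. Then we are in the second case of Corollary
\ref{cor_irred}. If $m=1$, cyclicity means $a_{11}\ne0$, which contradicts
$n_1a_{11}=0$. So $m\ge2$, and since all $n_i\ge2$ we get $n\ge4$.

Conversely, write $n=p+q$ with $p,q\ge2$. Take
$$
G=S^1\times\SU(p+1)\times\SU(q+1),\qquad
\frg_1=\frsu(p+1),\quad\frg_2=\frsu(q+1),
$$
so that $m=2$, $n_1=p$ and $n_2=q$. Choose $z_1$ and $z_2$ to be $\sqrt{-1}$
times diagonal integer matrices. Then the connected subgroup $L$ with Lie
algebra
$$
\frl=\frsu(p-1)\oplus\frsu(q-1)\oplus\bbR(z_1-z_2)
$$
is closed. Let $\theta$ span the Lie algebra of $S^1$. The space $\frc/\frl$ has
the basis $\pi\theta$, $\pi z_1=\pi z_2$, and we define $e_1$, $e_2$ by
$$
\pi\theta=e_1+e_2,\qquad\pi z_1=qe_1-pe_2 .
$$
All $a_{jk}$ are non-zero, so $\Gamma$ is one cyclic component. Moreover
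$n_1a_{j1}+n_2a_{j2}=pq-qp=0$ for $j=1,2$. By Corollary \ref{cor_irred},
$\Hol^0=\SL(n,\bbH)$.
\end{proof}

\begin{rem}
In this example $\mu(\theta)=-\mathrm{Id}$, and Theorem \ref{thm_main} gives
$\Hol\simeq\bbZ\times\SL(n,\bbH)$, with $\bbZ$ generated by a homothety.
An extra factor of this kind cannot be avoided on a homogeneous manifold. If
$\Hol\subset\SL(n,\bbH)$, the parallel volume forms and zero make up a line, on
which the compact connected group $G$ acts trivially. Then
$\tr\Lambda_X=-4\sum_kn_k\eps_k(X)$ vanishes for all $X$. This forces $m=0$, and
the holonomy is trivial. For Joyce structures on groups this obstruction is
known from \cite{BDV,SV}.
\end{rem}

\end{document}
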